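\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\title[A short proof for coupled Sasamoto-Spohn models]{A short proof of the scaling limit of stationary coupled Sasamoto-Spohn models}
\author{Claude}
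\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Butelmann and Moreno Flores showed that stationary, weakly asymmetric coupled Sasamoto-Spohn models converge to the energy solution of coupled Burgers equations. We derive this convergence from an exact identity: moving one factor of a product $u_{a,i}u_{b,j}$ across a bond changes its centered time integral by a forward and a backward It\^o integral.

Tightness and the identification of the limit both follow by averaging the resulting estimate. The proof needs no Kipnis-Varadhan inequality, no Poisson equation and no optimization over block sizes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction, model and results}

The Sasamoto-Spohn model \cite{SS} is a lattice version of the stochastic Burgers equation which preserves a product Gaussian measure. Its weakly asymmetric limit was studied in \cite{GuJ,GP-KPZ,JM}. Butelmann and Moreno Flores \cite{BM} constructed a version with several components and proved that it converges to a system of coupled Burgers equations. This note gives a simpler proof of their theorem.

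The difficulty lies in comparing a product of neighboring lattice variables with a product of macroscopic averages. We do this by reversing in time both the process and the Brownian motions that drive it. The effect of displacing one factor of a product then becomes an explicit sum of stochastic integrals, and a single moment bound for these integrals suffices for the whole proof.

The limiting equations are recalled in Section \ref{sec:burgers}. The model, the theorem and a comparison with earlier proofs are in Section \ref{sec:model}.

\subsection{Coupled Burgers equations}\label{sec:burgers}

Fix $K\geq1$. The equations of interest are
\begin{equation}\label{eq:burgers}
\partial_t u_k=\frac12\partial_x^2u_k+\sum_{a,b\in\Z_K}\Gamma^k_{a,b}\,\partial_x(u_au_b)+\partial_x\mathscr W_k,\qquad k\in\Z_K,
\end{equation}
on the torus $\T$, driven by independent space-time white noises $\mathscr W_k$. Such systems go back to Erta\c{s} and Kardar \cite{EK}. Funaki and Hoshino \cite{FH} solved them by paracontrolled calculus and showed that white noise is invariant under the trilinear condition
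\begin{equation}\label{eq:trilinear}
\Gamma^k_{a,b}=\Gamma^k_{b,a}=\Gamma^a_{k,b}.
\end{equation}
Under the same condition, Gubinelli and Perkowski \cite{GP} proved uniqueness of energy solutions. Derivations of \eqref{eq:burgers} from other microscopic dynamics are given in \cite{BFS,H}.

\subsection{Coupled Sasamoto-Spohn models and main result}\label{sec:model}

A configuration is an array $u=(u_{k,j})$ with $k\in\Z_K$ and $j\in\Z_n$, $n\ge2$. We write $u_{\cdot,j}\in\R^K$ for its value at site $j$. The model of \cite{BM} is
\begin{equation}\label{eq:SS}
du_{k,j}=\Big\{\frac12(u_{k,j+1}+u_{k,j-1}-2u_{k,j})+\epsilon B_{k,j}(u)\Big\}dt+d\xi_{k,j}-d\xi_{k,j-1},
\end{equation}
where the $\xi_{k,j}$ are independent standard Brownian motions, independent of $u(0)$, and
\[
B_{k,j}(u)=G_k(u_{\cdot,j},u_{\cdot,j+1})-G_k(u_{\cdot,j-1},u_{\cdot,j}).
\]
The current $G_k$ is given, for $x,y\in\R^K$, by
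\begin{equation}\label{eq:G}
\begin{split}
G_k(x,y)={}&\frac{\alpha_k}{3}(x_k^2+x_ky_k+y_k^2)+\sum_{l\neq0}\frac{\beta_k^l}{2}(x_kx_{k+l}+y_ky_{k+l})+\sum_{l\neq0}\gamma_k^l\,x_{k-l}y_{k-l}\\
&+\sum_{a,b:\ k,a,b\text{ distinct}}\frac{\lambda_k^{a,b}}{6}(2x_ax_b+x_ay_b+y_ax_b+2y_ay_b).
\end{split}
\end{equation}
The coefficients are required to satisfy, for $l\ne0$ and distinct $k,a,b$,
\begin{equation}\label{eq:coefficients}
\beta_k^l=2\gamma_{k+l}^l,\qquad \lambda_k^{a,b}=\lambda_k^{b,a}=\lambda_a^{k,b}.
\end{equation}
Again for distinct $k,a,b$, put
\begin{equation}\label{eq:dictionary}
\Gamma^k_{k,k}=\alpha_k,\qquad\Gamma^k_{k,a}=\Gamma^k_{a,k}=\tfrac12\beta_k^{a-k},\qquad\Gamma^k_{a,a}=\gamma_k^{k-a},\qquad\Gamma^k_{a,b}=\lambda_k^{a,b}.
\end{equation}
Then $G_k(x,x)=\sum_{a,b}\Gamma^k_{a,b}x_ax_b$. The first condition in \eqref{eq:coefficients} reads $\Gamma^k_{k,a}=\Gamma^a_{k,k}$, and the second is the symmetry of $\Gamma$ on distinct indices. Thus \eqref{eq:coefficients} is the trilinear condition, and every $\Gamma$ satisfying \eqref{eq:trilinear} comes from such a model.

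Let $\mu$ be the standard Gaussian measure on $\R^{\Z_K\times\Z_n}$. Take $\epsilon=n^{-1/2}$, let $u(0)$ have law $\mu$, and define the fluctuation field
\[
\cX^n_{k,t}(\varphi)=\frac1{\sqrt n}\sum_{j\in\Z_n}u_{k,j}(tn^2)\,\varphi(j/n),\qquad\varphi\in\cS(\T).
\]

\begin{theorem}[Butelmann and Moreno Flores \cite{BM}]\label{thm:main}
Suppose that \eqref{eq:coefficients} holds. For every $T>0$, the fields $\cX^n$ converge in law in $C([0,T],\cS'(\T)^K)$ to the unique stationary energy solution of \eqref{eq:burgers} with coefficients \eqref{eq:dictionary}.
\end{theorem}

As in \cite{BM}, uniqueness for the limiting equation is quoted from the literature (Theorem \ref{thm:uniqueness}). Everything about the lattice model, including the invariance of $\mu$, is proved below by textbook stochastic calculus.

The proof studies the time integral $\cQ(p,q)$ of $\sum_j\psi_j\,u_{a,j+p}u_{b,j+q}$ as a function of the displacements $p$ and $q$, where $\psi$ is the discrete gradient of a test function. Proposition \ref{prop:key} shows that this function is $\frac12$-H\"older in $(p/n,q/n)$ with values in $L^4$, uniformly in $n$. It then remains to compare three averages of $\cQ$:
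\begin{itemize}
\item an average over $p,q\in\{0,1\}$ is a nonlinear term of the lattice model;
\item the average over all $p,q$ is zero, which gives tightness;
\item an average over $|p|,|q|\le\delta n$ is a regularized nonlinear term of \eqref{eq:burgers}, which identifies the limit.
\end{itemize}

The argument of \cite{BM}, which builds on \cite{GJS,JM}, starts from the Kipnis-Varadhan inequality and a variational formula. It proves two one-block estimates, two second-order Boltzmann-Gibbs principles and a replacement lemma for squares. Tightness then requires a variance bound for products of block averages, a time-dependent choice of block size and a separate bound for short times. Proposition \ref{prop:key} replaces all these steps, and it treats the four types of terms in \eqref{eq:G} at once. A second route was indicated for one component by Gubinelli and Jara \cite[Section 6]{GuJ}. They solve a Poisson equation in Fourier variables and estimate the energy of the solution and of its high-frequency part. Both routes rest on forward and backward martingales whose integrands are gradients of a function of the configuration. Reversing the noise frees us from this restriction, so that no operator has to be inverted, explicitly or variationally.

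Several ingredients are borrowed. Adding forward and backward martingales is the idea of Lyons and Zheng \cite{LZ}, and Lemma \ref{lem:bond} is an instance of the classical relation between forward integrals, backward integrals and covariation (see \cite{FPS}). The telescoping sum \eqref{eq:telescope} is the first step of the one-block estimates in \cite{GJS,JM,BM}. The passage to the limit follows the scheme of Gon\c{c}alves and Jara \cite{GJ}.

\subsection{Structure of the article}

Section \ref{sec:energy} recalls energy solutions. Section \ref{sec:process} describes the time reversal of the model and the martingale decomposition of its field. The identity and the estimate are proved in Section \ref{sec:estimates}. They give tightness in Section \ref{sec:tightness} and identify the limit in Section \ref{sec:limit}. The appendix checks two algebraic properties of the drift.

\subsection{General notations}

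We write $\T=\R/\Z$, $\Z_m=\Z/m\Z$ and $\cS(\T)=C^\infty(\T)$. For $p\in\Z_n$, $|p|$ is the distance from $p$ to $0$. On arrays, we use
\[
\nabla^+u_{k,j}=u_{k,j+1}-u_{k,j},\qquad\nabla^-u_{k,j}=u_{k,j}-u_{k,j-1},\qquad\Delta=\nabla^-\nabla^+.
\]
For functions on $\T$, let $\cE(\varphi)=\int_\T\varphi^2dx$ and $\Delta^n\varphi(x)=n^2\{\varphi(x+\frac1n)+\varphi(x-\frac1n)-2\varphi(x)\}$. Given a test function $\varphi$, we always write $\psi_j=n\{\varphi(\frac{j+1}n)-\varphi(\frac jn)\}$. By periodicity and Jensen's inequality,
\begin{equation}\label{eq:psi}
\sum_{j\in\Z_n}\psi_j=0,\qquad\frac1n\sum_{j\in\Z_n}\psi_j^2\le\cE(\partial_x\varphi).
\end{equation}
The Sobolev space $H^r$ has norm $\|f\|^2_{H^r}=\sum_{m\in\Z}(1+m^2)^rf(e_m)^2$, where $(e_m)$ is the real trigonometric basis of $L^2(\T)$. The $L^r$ norm of a random variable is $\|\cdot\|_r$. Constants $C$ depend at most on $T$ and $\Gamma$.

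\section{Energy solutions of the coupled Burgers equations}\label{sec:energy}

Energy solutions were introduced in \cite{GJ}, and the condition on the reversed process was added in \cite{GuJ}. We use the formulation of \cite{BM}.

A process $u$ with paths in $C([0,T],\cS'(\T)^K)$ satisfies \emph{condition} (S) if, at each time $t$, its components $u_{k,t}$ are independent white noises of variance $1$. For such a process and smooth kernels $\rho,\eta$ on $\T$, set $\rho_x=\rho(\cdot-x)$, $\eta_x=\eta(\cdot-x)$ and
\[
\cA^{(a,b)}_{s,t}(\varphi;\rho,\eta)=\int_s^t\!\int_\T u_{a,v}(\rho_x)\,u_{b,v}(\eta_x)\,\partial_x\varphi(x)\,dx\,dv.
\]
By (S) and H\"older's inequality,
\begin{equation}\label{eq:static}
\big\|\cA^{(a,b)}_{s,t}(\varphi;\rho,\eta)\big\|_2^2\le3(t-s)^2\,\cE(\rho)\,\cE(\eta)\,\cE(\partial_x\varphi),
\end{equation}
so this bilinear expression extends continuously to $\rho,\eta\in L^2(\T)$. For $0<\delta<1$, let $\cA^{\delta,(a,b)}_{s,t}(\varphi)$ be its value at $\eta=\delta^{-1}\mathbf 1_{(0,\delta]}$, with $\rho=\eta$ if $a\ne b$ and $\rho=\delta^{-1}\mathbf 1_{(-\delta,0]}$ if $a=b$.

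The process satisfies \emph{condition} (EC) if there is a constant $\kappa$ such that
\[
\big\|\cA^{\delta,(a,b)}_{s,t}(\varphi)-\cA^{\delta',(a,b)}_{s,t}(\varphi)\big\|_2^2\le\kappa(t-s)\,\delta\,\cE(\partial_x\varphi)
\]
for all $a,b,\varphi$, all $0\le s\le t\le T$ and all $0<\delta'<\delta<1$. In that case the limit $\cA^{(a,b)}_t(\varphi)=\lim_{\delta\to0}\cA^{\delta,(a,b)}_{0,t}(\varphi)$ exists in $L^2$.

\begin{definition}\label{def:energy}
The process $u$ is a \emph{stationary energy solution} of \eqref{eq:burgers} if the following hold.
\begin{enumerate}
\item[(i)] It satisfies (S) and (EC).
\item[(ii)] For $k\in\Z_K$ and $\varphi\in\cS(\T)$, the expressions
\[
\cM_{k,t}(\varphi)=u_{k,t}(\varphi)-u_{k,0}(\varphi)-\frac12\int_0^tu_{k,s}(\partial_x^2\varphi)\,ds+\sum_{a,b}\Gamma^k_{a,b}\,\cA^{(a,b)}_t(\varphi)
\]
define continuous martingales in the filtration of $u$, with
\begin{equation}\label{eq:bracket}
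\langle\cM_k(\varphi),\cM_{k'}(\tilde\varphi)\rangle_t=\mathbf 1_{k=k'}\,t\int_\T\partial_x\varphi\,\partial_x\tilde\varphi\,dx.
\end{equation}
\item[(iii)] The reversed process $(u_{T-t})_{t\in[0,T]}$, whose quadratic terms are $\cA^{(a,b)}_T-\cA^{(a,b)}_{T-t}$, satisfies (ii) in its own filtration with $-\Gamma$ in place of $\Gamma$.
\end{enumerate}
\end{definition}

\begin{theorem}[Gubinelli and Perkowski \cite{GP}]\label{thm:uniqueness}
Under \eqref{eq:trilinear}, any two stationary energy solutions of \eqref{eq:burgers} on $\T$ have the same law.
\end{theorem}

This is the form in which the result is used in \cite{BFS,BM,H}. The text of \cite{GP} works with fields of zero spatial mean; see \cite{GPP} for a uniqueness theorem in a setting that allows conserved modes.

\begin{remark}
The sign of the quadratic term in (ii) comes from testing \eqref{eq:burgers} against $\varphi$. It agrees with the martingale decomposition in \cite[Section 3.2]{BM}, although the definition in the arXiv version of that paper displays the opposite sign. In \eqref{eq:bracket} we have also spelled out the independence of the noises. Some authors require in addition that $\cA^{(a,b)}(\varphi)$ have zero quadratic variation. This is automatic: by (EC) and \eqref{eq:static}, the expected sum of its squared increments along a partition of mesh $h$ is $O(\delta+h\delta^{-2})$ for every $\delta$.
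\end{remark}

\section{Coupled Sasamoto-Spohn processes}\label{sec:process}

\subsection{The invariant measure and the reversed process}

A term-by-term comparison using \eqref{eq:dictionary} puts \eqref{eq:G} in the form
\begin{equation}\label{eq:theta}
G_k(x,y)=\sum_{a,b}\Gamma^k_{a,b}\,g^k_{a,b}(x,y),\qquad
g^k_{a,b}=\frac{1-\theta^k_{a,b}}2(x_ax_b+y_ay_b)+\frac{\theta^k_{a,b}}2(x_ay_b+y_ax_b).
\end{equation}
Here $\theta^k_{a,b}=\frac13$ if $k,a,b$ are all equal or all distinct, $\theta^k_{a,b}=1$ if $a=b\ne k$, and $\theta^k_{a,b}=0$ otherwise. The next lemma is deduced from this formula in Appendix \ref{sec:appendix}.

\begin{lemma}\label{lem:algebra}
Under \eqref{eq:coefficients}, the vector field $B$ satisfies $u\cdot B(u)=0$ and $\dv B(u)=0$.
\end{lemma}

\begin{proposition}\label{prop:reversal}
Assume \eqref{eq:coefficients} and let $\epsilon\in\R$. Solutions of \eqref{eq:SS} do not explode, and $\mu$ is invariant. For the stationary solution and $0\le t\le\tau$, set
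\begin{equation}\label{eq:hat}
\hat u(t)=u(\tau-t),\qquad\hat\xi(t)=\xi(\tau-t)-\xi(\tau)-\int_{\tau-t}^\tau\nabla^+u(s)\,ds.
\end{equation}
Then $(\hat u,\hat\xi)$ has the law on $[0,\tau]$ of the stationary solution with parameter $-\epsilon$ together with its driving Brownian motions.
\end{proposition}

\begin{proof}
With $D_{k,j}=\partial_{k,j+1}-\partial_{k,j}$, the generator is
\[
L_\epsilon=S+\epsilon\sum_{k,j}B_{k,j}\partial_{k,j},\qquad S=\frac12\sum_{k,j}\big\{D_{k,j}^2-(\nabla^+u_{k,j})D_{k,j}\big\}.
\]
Since $u\cdot B=0$, we have $L_\epsilon|u|^2\le2Kn$, which excludes explosion. Let $f,g\in C_b^\infty$. Gaussian integration by parts and Lemma \ref{lem:algebra} give
\begin{align*}
\int g\,Sf\,d\mu&=-\frac12\sum_{k,j}\int D_{k,j}f\,D_{k,j}g\,d\mu,\\
\sum_{k,j}\int B_{k,j}\,\partial_{k,j}(fg)\,d\mu&=\int(u\cdot B-\dv B)fg\,d\mu=0.
\end{align*}
Hence $\int g\,L_\epsilon f\,d\mu=\int f\,L_{-\epsilon}g\,d\mu$.

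To pass to the semigroups $P^{\pm\epsilon}_t$, first replace $B$ by $\chi(|u|^2/R)B$, where $\chi\in C_c^\infty(\R)$ equals $1$ on $[0,1]$. This field still satisfies both identities of Lemma \ref{lem:algebra}. The drift now has bounded derivatives, so the semigroups preserve $C_b^\infty$ and solve the backward Kolmogorov equation. Thus $s\mapsto\int P^\epsilon_sf\,P^{-\epsilon}_{t-s}g\,d\mu$ has zero derivative, and
\[
\int g\,P^\epsilon_tf\,d\mu=\int f\,P^{-\epsilon}_tg\,d\mu.
\]
As there is no explosion, we may let $R\to\infty$ in this identity. Taking $g=1$ shows that $\mu$ is invariant. The Markov property then shows that $\hat u$ has the law of the stationary solution with parameter $-\epsilon$.

It remains to include the noise, which is determined by $\nabla^-\xi$ and the sums $\sigma_k=\sum_j\xi_{k,j}$. Equation \eqref{eq:SS} says that $\nabla^-\xi=\Phi_\epsilon(u)$, where
\[
\Phi_\epsilon(u)(t)=u(t)-u(0)-\int_0^t\Big\{\frac12\Delta u+\epsilon B(u)\Big\}ds.
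\]
Substituting this in \eqref{eq:hat} gives $\nabla^-\hat\xi=\Phi_{-\epsilon}(\hat u)$. The Brownian motion $\sigma$ is independent of $(u(0),\nabla^-\xi)$, and therefore of $u$. The corresponding sums for $\hat\xi$ are $\sigma(\tau-t)-\sigma(\tau)$. They have the law of $\sigma$ and are independent of $\hat u$, which proves the claim.
\end{proof}

\subsection{The martingale decomposition}

From now on $\epsilon=n^{-1/2}$ and $u$ is stationary. Summing \eqref{eq:SS} by parts against $\varphi$ gives
\begin{equation}\label{eq:decomposition}
\cX^n_{k,t}(\varphi)=\cX^n_{k,0}(\varphi)+\frac12\int_0^t\cX^n_{k,s}(\Delta^n\varphi)\,ds-\sum_{a,b}\Gamma^k_{a,b}\,\cB^{n,(a,b)}_{k,t}(\varphi)+\cM^n_{k,t}(\varphi),
\end{equation}
where
\[
\cB^{n,(a,b)}_{k,t}(\varphi)=\int_0^t\sum_j\psi_j\,g^k_{a,b}(u_{\cdot,j},u_{\cdot,j+1})(sn^2)\,ds,\qquad
\cM^n_{k,t}(\varphi)=-\frac1{n^{3/2}}\sum_j\psi_j\,\xi_{k,j}(tn^2).
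\]
When $k,a,b$ and $\varphi$ are fixed, we abbreviate $\cB^{n,(a,b)}_{k,t}(\varphi)$ to $\cB^n_t$ and define
\[
\cQ^n_t(p,q)=\int_0^t\sum_j\psi_j\,u_{a,j+p}(sn^2)\,u_{b,j+q}(sn^2)\,ds,\qquad p,q\in\Z_n.
\]
By \eqref{eq:theta}, $\cB^n$ is a convex combination of the four processes $\cQ^n(p,q)$ with $p,q\in\{0,1\}$. We denote time increments by $\cB^n_{s,t}=\cB^n_t-\cB^n_s$, and likewise for $\cQ^n$.

\section{Dynamical estimates}\label{sec:estimates}

\subsection{Crossing one bond}

The following identity places no condition on the sites on which $F$ depends. This is why squares and crossed terms need no separate treatment.

\begin{lemma}\label{lem:bond}
Let $F$ be a linear function of the configuration, let $\tau>0$, and let $(\hat u,\hat\xi)$ be as in \eqref{eq:hat}. For every $b\in\Z_K$ and $i\in\Z_n$,
\[
\int_0^\tau\Big\{F(u)\nabla^+u_{b,i}-\E\big[F(u)\nabla^+u_{b,i}\big]\Big\}ds=-\int_0^\tau F(u)\,d\xi_{b,i}-\int_0^\tau F(\hat u)\,d\hat\xi_{b,i}.
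\]
\end{lemma}

\begin{proof}
By Proposition \ref{prop:reversal}, both terms on the right are It\^o integrals, each in its own filtration. Take a partition $(t_m)$ of $[0,\tau]$ for the first and the reflected partition $(\tau-t_m)$ for the second. By \eqref{eq:hat}, the two left-point Riemann sums add up to
\[
-\sum_m\big\{F(u(t_{m+1}))-F(u(t_m))\big\}\big\{\xi_{b,i}(t_{m+1})-\xi_{b,i}(t_m)\big\}-\sum_mF(u(t_{m+1}))\int_{t_m}^{t_{m+1}}\nabla^+u_{b,i}\,ds.
\]
Letting the mesh tend to zero, we obtain
\[
\int_0^\tau F(u)\,d\xi_{b,i}+\int_0^\tau F(\hat u)\,d\hat\xi_{b,i}=-\langle F(u),\xi_{b,i}\rangle_\tau-\int_0^\tau F(u)\nabla^+u_{b,i}\,ds.
\]
The covariation is deterministic, because $F$ is linear and the noise in \eqref{eq:SS} is additive. The two It\^o integrals have mean zero, so subtracting expectations gives the result.
\end{proof}

\subsection{Displacing the factors of a product}

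\begin{proposition}\label{prop:key}
For all $a,b\in\Z_K$, $p,q,p',q'\in\Z_n$ and $0\le s\le t$,
\[
\big\|\cQ^n_{s,t}(p',q')-\cQ^n_{s,t}(p,q)\big\|_4^2\le C(t-s)\,\frac{|p-p'|+|q-q'|}{n}\,\cE(\partial_x\varphi).
\]
\end{proposition}

\begin{proof}
By stationarity we may take $s=0$. By the triangle inequality and the symmetric roles of the two factors, we may take $p'=p$ and $q'=q+l$ with $1\le l\le n/2$. Telescoping,
\begin{equation}\label{eq:telescope}
\sum_j\psi_j\,u_{a,j+p}(u_{b,j+q+l}-u_{b,j+q})=\sum_iF_i(u)\,\nabla^+u_{b,i},\qquad F_i(u)=\sum_{r=q}^{q+l-1}\psi_{i-r}\,u_{a,i-r+p}.
\end{equation}
The left side has mean zero, since $\mu$ is shift invariant and $\sum_j\psi_j=0$. Lemma \ref{lem:bond} with $\tau=tn^2$ therefore gives
\[
\cQ^n_t(p,q+l)-\cQ^n_t(p,q)=-\frac{N+\hat N}{n^2},\qquad N=\sum_i\int_0^\tau F_i(u)\,d\xi_{b,i},
\]
where $\hat N$ is the same expression in $(\hat u,\hat\xi)$. Under $\mu$, $F_i$ is a centered Gaussian variable of variance $\sum_{r=q}^{q+l-1}\psi_{i-r}^2$. The inequalities of Burkholder-Davis-Gundy and Minkowski, followed by \eqref{eq:psi}, yield
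\[
\|N\|_4^2\le C\,\Big\|\int_0^\tau\sum_iF_i(u(v))^2\,dv\Big\|_2\le C\tau\sum_i\|F_i\|_4^2\le C\tau\,l\sum_j\psi_j^2\le C\,t\,l\,n^3\,\cE(\partial_x\varphi).
\]
By Proposition \ref{prop:reversal}, the same bound holds for $\hat N$. It remains to divide by $n^4$.
\end{proof}

Taking a convex combination over $p',q'\in\{0,1\}$, we obtain the form used below:
\begin{equation}\label{eq:key}
\big\|\cB^n_{s,t}-\cQ^n_{s,t}(p,q)\big\|_4^2\le C(t-s)\,\frac{|p|+|q|+2}{n}\,\cE(\partial_x\varphi),\qquad p,q\in\Z_n.
\end{equation}

\section{Tightness}\label{sec:tightness}

\begin{proposition}\label{prop:tight}
The sequences $(\cX^n_k)_n$, $(\cM^n_k)_n$ and $(\cB^{n,(a,b)}_k)_n$ are tight in $C([0,T],H^{-4})$.
\end{proposition}

\begin{proof}
The sum $\sum_{p,q}u_{a,j+p}u_{b,j+q}$ does not depend on $j$, and $\sum_j\psi_j=0$. Hence $\sum_{p,q}\cQ^n_{s,t}(p,q)=0$. Averaging over all $p,q\in\Z_n$ in \eqref{eq:key} gives, by Minkowski's inequality,
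\[
\|\cB^n_{s,t}\|_4^2\le C(t-s)\,\cE(\partial_x\varphi).
\]
Next, $\cM^n_k(\varphi)$ is a Brownian motion of variance at most $\cE(\partial_x\varphi)$ per unit time, and $\cX^n_{k,s}(f)$ is a centered Gaussian variable of variance at most $\sup|f|^2$. In view of \eqref{eq:decomposition}, each process $Z^n$ in the statement satisfies
\[
\|Z^n_0(\varphi)\|_4\le C\|\varphi\|_{C^2},\qquad\|Z^n_t(\varphi)-Z^n_s(\varphi)\|_4\le C|t-s|^{1/2}\|\varphi\|_{C^2}.
\]
Apply this to $\varphi=e_m$, for which $\|e_m\|_{C^2}\le C(1+m^2)$, and sum over $m$ using Minkowski's inequality. This gives
\[
\E\|Z^n_0\|_{H^{-3}}^4\le C,\qquad\E\|Z^n_t-Z^n_s\|_{H^{-3}}^4\le C|t-s|^2.
\]
Since $H^{-3}$ embeds compactly in $H^{-4}$, Kolmogorov's criterion applies.
\end{proof}

\section{Identification of the limit}\label{sec:limit}

Consider a subsequence along which all the processes of Proposition \ref{prop:tight} converge jointly in law, and call the limit $(\cX,\cM,\cB)$. By Skorokhod's representation theorem, we may assume that each component converges almost surely in $C([0,T],H^{-4})$. We check Definition \ref{def:energy} for $\cX$.

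\subsection{Linear terms}\label{sec:linear}

At a fixed time, the fields $\cX^n_{k,t}$ are independent and centered Gaussian, and $\cX^n_{k,t}(\varphi)$ has variance $\frac1n\sum_j\varphi(j/n)^2\to\cE(\varphi)$. So $\cX$ satisfies (S).

The process $\cM^n$ is centered Gaussian, and its increments after time $s$ are independent of $(\cX^n,\cM^n)$ up to time $s$. Both properties pass to the limit, and the covariances converge as Riemann sums. Thus the $\cM_k(\varphi)$ are continuous martingales in the filtration of $(\cX,\cM)$, with covariations \eqref{eq:bracket}.

Finally, $\Delta^n\varphi\to\partial_x^2\varphi$ in $H^4$, so \eqref{eq:decomposition} becomes
\begin{equation}\label{eq:limit}
\cX_{k,t}(\varphi)=\cX_{k,0}(\varphi)+\frac12\int_0^t\cX_{k,s}(\partial_x^2\varphi)\,ds-\sum_{a,b}\Gamma^k_{a,b}\,\cB^{(a,b)}_{k,t}(\varphi)+\cM_{k,t}(\varphi).
\end{equation}

\subsection{Quadratic terms}

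Let $\cA$ denote the expressions of Section \ref{sec:energy} built from $\cX$.

\begin{proposition}\label{prop:quadratic}
Let $\rho,\eta\in L^2(\T)$ be probability densities supported within distance $\delta$ of $0$. For all $k,a,b,\varphi$ and $0\le s\le t\le T$,
\[
\big\|\cB^{(a,b)}_{k,t}(\varphi)-\cB^{(a,b)}_{k,s}(\varphi)-\cA^{(a,b)}_{s,t}(\varphi;\rho,\eta)\big\|_2^2\le C(t-s)\,\delta\,\cE(\partial_x\varphi).
\]
\end{proposition}

\begin{proof}
The kernels are $L^2$ limits of smooth probability densities supported within distance $2\delta$ of $0$. By \eqref{eq:static}, we may therefore assume that they are smooth.

The weights $\pi_n(p,q)=n^{-2}\rho(p/n)\eta(q/n)$ are nonnegative and vanish unless $|p|,|q|\le\delta n$. Their total mass $m_n$ tends to $1$. By the definition of the field,
\[
\cA^n:=\sum_{p,q}\pi_n(p,q)\,\cQ^n_{s,t}(p,q)=\int_s^t\frac1n\sum_j\cX^n_{a,v}(\rho_{j/n})\,\cX^n_{b,v}(\eta_{j/n})\,\psi_j\,dv.
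\]
Minkowski's inequality and \eqref{eq:key} give
\[
\|m_n\cB^n_{s,t}-\cA^n\|_2^2\le C\,m_n^2\,(t-s)\Big(\delta+\frac1n\Big)\cE(\partial_x\varphi),
\]
a bound which involves only the law of $(\cX^n,\cB^n)$. The translates of $\rho$ and $\eta$ are bounded in $H^4$, so $\cX^n_{a,v}(\rho_x)$ and $\cX^n_{b,v}(\eta_x)$ converge uniformly in $(v,x)$ to continuous limits. Hence the Riemann sums $\cA^n$ converge almost surely to $\cA^{(a,b)}_{s,t}(\varphi;\rho,\eta)$, and Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:quadratic} to the kernels defining $\cA^{\delta,(a,b)}$. The triangle inequality gives (EC), and letting $\delta\to0$ gives $\cB^{(a,b)}_k=\cA^{(a,b)}$. By \eqref{eq:limit}, $\cM$ is then the process in Definition \ref{def:energy}(ii). In particular, it is adapted to the (completed) filtration of $\cX$, so by Section \ref{sec:linear} it is a martingale in that filtration. Thus every limit point of $(\cX^n)_n$ satisfies (i) and (ii).

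By Proposition \ref{prop:reversal} with $\tau=Tn^2$, the process $\cX^n_{T-\cdot}$ has the law of the fluctuation field of the model with coefficients $-\Gamma$. These coefficients also satisfy \eqref{eq:trilinear}. What we have just proved therefore applies to the limit $\cX_{T-\cdot}$ and gives (iii).

We conclude that every subsequence of $(\cX^n)_n$ has a further subsequence converging in law in $C([0,T],(H^{-4})^K)$, hence in $C([0,T],\cS'(\T)^K)$, to a stationary energy solution. By Theorem \ref{thm:uniqueness}, the whole sequence converges.
\end{proof}

\begin{remark}
Proposition \ref{prop:quadratic} also shows that the quadratic terms do not depend on the kernels. In particular, the limit satisfies the version of Definition \ref{def:energy} in which both factors are averaged with the same indicator function or the same smooth compactly supported probability density.
\end{remark}

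\appendix

\section{Proof of Lemma \ref{lem:algebra}}\label{sec:appendix}

Write $\Gamma(z,x,y)=\sum_{k,a,b}\Gamma^k_{a,b}z_kx_ay_b$, which is a symmetric trilinear form, and let $d=y-x$. By \eqref{eq:theta},
\[
g^k_{a,b}(x,y)=\tfrac12\big(x_ax_b+y_ay_b-\theta^k_{a,b}\,d_ad_b\big).
\]
For every triple of indices, $\theta^k_{a,b}+\theta^a_{b,k}+\theta^b_{k,a}=1$. So $\theta^k_{a,b}$ can be replaced by $\frac13$ when it is summed against the symmetric array $\Gamma^k_{a,b}d_kd_ad_b$. This gives
\[
\sum_kd_k\,G_k(x,y)=\tfrac12\Gamma(d,x,x)+\tfrac12\Gamma(d,y,y)-\tfrac16\Gamma(d,d,d)=\tfrac13\Gamma(y,y,y)-\tfrac13\Gamma(x,x,x),
\]
where the last step follows by expanding $y=x+d$. (In the language of Tadmor \cite{T}, $G$ is an entropy conservative flux.) Consequently,
\[
u\cdot B(u)=-\sum_{j}\sum_k(u_{k,j+1}-u_{k,j})\,G_k(u_{\cdot,j},u_{\cdot,j+1})
\]
is a telescoping sum over $\Z_n$ and vanishes.

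For the divergence, let $h=\sum_k(\partial_{x_k}-\partial_{y_k})G_k$. This function is linear in $(x,y)$, and $h(x,x)=0$ because $G_k(x,y)=G_k(y,x)$. Therefore
\[
\dv B(u)=\sum_jh(u_{\cdot,j},u_{\cdot,j+1})=h\Big(\sum_ju_{\cdot,j},\sum_ju_{\cdot,j}\Big)=0.
\]
This proves the lemma. \qed

\begin{thebibliography}{99}

\bibitem{BFS} C.~Bernardin, T.~Funaki and S.~Sethuraman, \emph{Derivation of coupled KPZ-Burgers equation from multi-species zero-range processes}, Ann. Appl. Probab. 31 (2021), 1966--2017.

\bibitem{BM} I.~Butelmann and G.~R. Moreno Flores, \emph{Scaling limit of stationary coupled Sasamoto-Spohn models}, Electron. J. Probab. 27 (2022); arXiv:2112.13810.

\bibitem{EK} D.~Erta\c{s} and M.~Kardar, \emph{Dynamic roughening of directed lines}, Phys. Rev. Lett. 69 (1992), 929--932.

\bibitem{FPS} H.~F\"ollmer, P.~Protter and A.~N. Shiryaev, \emph{Quadratic covariation and an extension of It\^o's formula}, Bernoulli 1 (1995), 149--169.

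\bibitem{FH} T.~Funaki and M.~Hoshino, \emph{A coupled KPZ equation, its two types of approximations and existence of global solutions}, J. Funct. Anal. 273 (2017), 1165--1204.

\bibitem{GJ} P.~Gon\c{c}alves and M.~Jara, \emph{Nonlinear fluctuations of weakly asymmetric interacting particle systems}, Arch. Ration. Mech. Anal. 212 (2014), 597--644.

\bibitem{GJS} P.~Gon\c{c}alves, M.~Jara and M.~Simon, \emph{Second order Boltzmann-Gibbs principle for polynomial functions and applications}, J. Stat. Phys. 166 (2017), 90--113.

\bibitem{GPP} L.~Gr\"afner, N.~Perkowski and S.~Popat, \emph{Energy solutions of singular SPDEs on Hilbert spaces with applications to domains with boundary conditions}, arXiv:2411.07680.

\bibitem{GuJ} M.~Gubinelli and M.~Jara, \emph{Regularization by noise and stochastic Burgers equations}, Stoch. Partial Differ. Equ. Anal. Comput. 1 (2013), 325--350.

\bibitem{GP-KPZ} M.~Gubinelli and N.~Perkowski, \emph{KPZ reloaded}, Comm. Math. Phys. 349 (2017), 165--269.

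\bibitem{GP} M.~Gubinelli and N.~Perkowski, \emph{The infinitesimal generator of the stochastic Burgers equation}, Probab. Theory Related Fields 178 (2020), 1067--1124.

\bibitem{H} K.~Hayashi, \emph{Derivation of coupled KPZ equations from interacting diffusions driven by a single-site potential}, arXiv:2208.05374.

\bibitem{JM} M.~Jara and G.~R. Moreno Flores, \emph{Scaling of the Sasamoto-Spohn model in equilibrium}, Electron. Commun. Probab. 24 (2019); arXiv:1810.09875.

\bibitem{LZ} T.~J. Lyons and W.~Zheng, \emph{A crossing estimate for the canonical process on a Dirichlet space and a tightness result}, Ast\'erisque 157--158 (1988), 249--271.

\bibitem{SS} T.~Sasamoto and H.~Spohn, \emph{Superdiffusivity of the 1D lattice Kardar-Parisi-Zhang equation}, J. Stat. Phys. 137 (2009), 917--935.

\bibitem{T} E.~Tadmor, \emph{The numerical viscosity of entropy stable schemes for systems of conservation laws. I}, Math. Comp. 49 (1987), 91--103.

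\end{thebibliography}

\end{document}
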